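# Braided Tensor Categories of Hecke Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the braided tensor categories of moderate growth over $\mathbb C$ that are generated by an object $X$ whose tensor square is a sum of two inequivalent simple objects and whose monodromy is not scalar. Semisimplicity, unitarity and the existence of a fibre functor are not assumed. When the Hecke parameter has finite order $l$, the object $X$ has $l-1$ transparent Frobenius twists, of alternating parity. Up to twisting and passing to orbit categories, the category is determined by their ranks $m_1,\dots,m_{l-1}$ and a closed subgroup of $\prod GL(m_i)$. This gives in particular all finite categories of Hecke type. When the parameter has infinite order, only the quantum supergroups $GL(a|b)$ appear. The result extends Kerler's classification of unitary Temperley–Lieb type categories.

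## 0. Introduction

By a theorem of Deligne [D], a symmetric tensor category of moderate growth over $\mathbb C$ consists of the representations of a supergroup. No comparable list is known for braided tensor categories (BTCs), so one classifies those with a small generator. The first interesting case is a generator $X$ with $X\otimes X=A\oplus B$, for inequivalent simple objects $A$ and $B$. The braiding then has eigenvalues $\gamma_A,\gamma_B$, and the braid groups act through Hecke algebras with parameter $q=-\gamma_B/\gamma_A$.

Kerler [K], building on [FK], studied this problem for $C^*$-categories. He obtained a family of examples from quantum $SL(k)$ by twisting and passing to orbit categories. He showed that a category belongs to this family if a certain map of fusion rings is a local isomorphism, and he verified the condition when $A$ is invertible. Kazhdan and Wenzl [KW] recognize the semisimple categories of type $A$ from their full fusion rules. In a ribbon category the link invariant of $X$ is known to be a specialization of the HOMFLYPT polynomial (see [MPS]).

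Without semisimplicity, the known results concern particular sources of examples. Phùng [P] showed that, for $q$ not a root of unity, the comodule category of a Hecke symmetry on a vector space depends only on $q$ and the birank. Skryabin [S] has equivalences of this kind at roots of unity, under a hypothesis on the Hecke modules involved. Coulembier, Etingof and Ostrik [CEO] classify, with restrictions on the root of unity, the kernels of functors from the tilting modules of a fixed quantum group to tensor categories. Related finite examples are studied in [OU].

In this paper we solve the classification problem for all BTCs of moderate growth and all $q\ne\pm1$. The main case is that of $q$ of finite order $l$. With the braiding suitably normalized, the categories correspond bijectively to pairs
$$0\neq m\in\mathbb N^{l-1},\qquad \Gamma\subset GL(m_1)\times\dots\times GL(m_{l-1}).$$
Here $\Gamma$ is a closed subgroup, taken up to conjugacy, that contains a fixed central element of order at most two (Theorem 5.2). The category is finite exactly when $\Gamma$ is finite, and semisimple exactly when $\sum m_i=1$. Theorem 6.2 treats all normalizations and also infinite $l$. Kerler's family is the case $\sum m_i=1$, and his classification theorem lies within its subcase $m_2=1$.

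The proof uses the categorical action of $\widehat{\mathfrak{sl}}_l$ from [BSW]. We show that it has a highest weight, and that the subcategory of this weight is equivalent to the Müger centre. Several tools are adapted from elsewhere. The Frobenius twists imitate the Frobenius functor of [O] and the Brauer construction. Theorem 4.1 is a version of results of [KM] and [EK], proved here because we must match their symmetric group action with the braiding. Sorting functors by the exactness they produce is the method of [C], and base change along the Müger centre follows [AG] and [N]. Each theorem below is stated after the argument that proves it.

## 1. Hecke Categories and Their Weights

A BTC is a $\mathbb C$-linear abelian rigid braided category with objects of finite length, finite-dimensional morphism spaces and $\operatorname{End}(\mathbf 1)=\mathbb C$; see [EGNO]. We write $c$ for the braiding and $X^n$ for $X^{\otimes n}$. An object $V$ is *transparent* if the monodromy $c_{Y,V}c_{V,Y}$ is the identity for all $Y$. These objects form the Müger centre $Z(\mathcal C)$. An object $X$ *generates* $\mathcal C$ if every object is a subquotient of a sum of tensor products of $X$ and $X^*$. By *moderate growth* we mean that the length of $X^n$ grows at most exponentially.

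Fix $v$ with $q=v^2\ne\pm1$. Put $z=v-v^{-1}$, and let $l\in\{3,4,\dots,\infty\}$ be the order of $q$. A *Hecke category* is a BTC of moderate growth with a generator $X\neq0$ such that
$$(c_{X,X}-v)(c_{X,X}+v^{-1})=0.$$
Equivalences of Hecke categories are braided and preserve the generator.

*Hecke algebras.* Let $H_n$ be the Hecke algebra, with generators $T_i$ satisfying this quadratic relation. The affine Hecke algebra $\hat H_n$ has further commuting invertible generators $x_j$, with $T_ix_iT_i=x_{i+1}$. It acts on $X^n\otimes Y$, naturally in $Y$. The factors are numbered from the right, and $x_j$ is the monodromy of the $j$-th factor with everything to its right. Setting $x_1=1$ maps $\hat H_n$ onto $H_n$.

If an operator $g$ commutes with a parabolic subalgebra $H'\subset H_n$, its *relative trace* $\operatorname{Tr}_{H'}^{H_n}(g)=\sum_dT_dgT_{d^{-1}}$ commutes with $H_n$. Here $d$ runs over the shortest left coset representatives. Write $\sigma_r$ for the elementary symmetric polynomials. Induction gives
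$$x_{n+1}=1+z\operatorname{Tr}_{H_{n-1}}^{H_n}(T_n)\ \text{ in }H_{n+1},\qquad \sigma_r(x_1,\dots,x_n)=\operatorname{Tr}_{H_r\otimes H_{n-r}}^{H_n}(x_1\cdots x_r)\ \text{ in }\hat H_n.\tag{1}$$

The blocks of $H_n$ are labelled by $l$-cores; for $l=\infty$ every partition is a core. A core $\kappa$ of size $n$ labels a block of $H_n$ that is a matrix algebra. Choose a primitive idempotent $\pi_\kappa$ in it and put $X_\kappa=\pi_\kappa X^n$. Letting $\hat H_r$ act on the last $r$ strands, we claim that
$$\pi_\kappa H_{n+r}\pi_\kappa=\pi_\kappa\hat H_r.\tag{2}$$

Let $A_k\subset H_{n+r}$ be generated by the centre $Z(H_k)$ and the $x_j,T_j$ with $j>k$. It commutes with $H_k$, and $A_0=H_{n+r}$. By [FG], $Z(H_{k-1})$ consists of the symmetric polynomials in $x_1,\dots,x_{k-1}$, so it lies in $Z(H_k)[x_k]$. The Bernstein relations then give
$$A_{k-1}\subset\sum_aA_kx_k^a+A_kT_kA_k.$$
The relative trace from $H_{k-1}$ to $H_k$ is $A_k$-bilinear. It sends $x_k^a$ into $Z(H_k)$, and it sends $T_k$ into $A_k$ by (1). Hence $\operatorname{Tr}_{\mathbb C}^{H_n}(H_{n+r})\subset A_n$. For $f\in\pi_\kappa H_{n+r}\pi_\kappa$, the element $\pi_\kappa\operatorname{Tr}^{H_n}_{\mathbb C}(f)$ is $f$ times the nonzero Schur element of the block. This proves (2).

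Suppose that $M=X_\kappa\ne0$ and that $V$ is transparent. Let $i:Y\to M\otimes V$ be a subobject, with cokernel $j$. By (2), $c_{M,M}$ is induced by an element of $\hat H_n$. Since $V$ is transparent, the same element induces $c_{M,M}\otimes1_V$, which therefore preserves $M\otimes Y$. Thus
$$(1\otimes j)(c_{M,M}\otimes1)(1\otimes i)=0.$$
Bend the outgoing strand $M$ down and cancel the invertible crossing. This gives $j(1_M\otimes i^\flat)=0$, where $i^\flat:M^*\otimes Y\to V$ is adjoint to $i$. So $M\otimes\operatorname{im}i^\flat\subset Y$, and the reverse inclusion always holds. The same applies to graphs of morphisms.

**Theorem 1.1.** *Let $\kappa$ be a core with $X_\kappa\neq0$, and let $V$ be transparent. Every subobject of $X_\kappa\otimes V$ is $X_\kappa\otimes V'$ for some $V'\subset V$. In particular $X_\kappa$ is simple, and $X_\kappa\otimes-$ is fully faithful on $Z(\mathcal C)$.*

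*The skein category.* Let $\mathcal T$ be the additive Karoubi envelope of the oriented skein category $\mathcal{OS}(z,t)$. We denote its generator by $X$ as well. By [B, Theorem 1.2], $\mathcal T$ is $\mathbb Z$-graded, has finite-dimensional morphism spaces, and satisfies $\operatorname{End}(X^n)=H_n$. Summands of sums of objects $X^n$ are called *polynomial*.

Let $R$ be a solution of the braid and Hecke relations on a nonzero object of a tensor category. Suppose that the sideways rotations, or mates, of $R$ and $R^{-1}$ are invertible. Closing up the inverse of the first mate gives a scalar $u$, and invertibility of the second forces $1-zu\ne0$. By the presentation in [B, Theorem 1.1], $R$ defines a monoidal functor from $\mathcal T$, with $t^{-2}=1-zu$. For a Hecke category we thus obtain a braided functor $\Phi:\mathcal T\to\mathcal C$.

*Weights.* The functors $E=X\otimes-$ and $F=X^*\otimes-$ define actions of the quantum Heisenberg category of central charge zero on $\mathcal C$ and $\mathcal T$. By [BSW, Theorem A] these yield categorical Kac–Moody actions, with one summand $\widehat{\mathfrak{sl}}_l$ for each coset of $q^{\mathbb Z}$ among the eigenvalues of $x$. We use the following consequences.

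- Both categories are direct sums of weight subcategories, cut out by natural endomorphisms built from $x$, cups and caps. So $\Phi$ preserves weights, and so does tensoring with a transparent object.
- The generalized eigenspaces of $x$ in $E$ and $F$ act as Chevalley generators of an integrable module on the complexified Grothendieck group $[\mathcal C]$. The same holds for split Grothendieck groups.
- On $E\mathbf 1$ and $F\mathbf 1$ the eigenvalues are $1$ and $t^{-2}$. The weight of $\mathbf 1$ is the fundamental weight of the second minus that of the first (see also [B]).

The length of $X^{|\kappa|}$ is at least the dimension of the Specht module of $\kappa$ whenever $X_\kappa\neq0$. For finite $l$, the hooks of a core of size $n$ have length $O(\sqrt n)$, so this dimension grows superexponentially. Hence only finitely many $X_\kappa$ are nonzero. For $l=\infty$ the same argument applies to square partitions.

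If $t^2\notin q^{\mathbb Z}$, then $[\mathbf 1]$ would generate the basic module of one summand, and no $X_\kappa$ would vanish. So $t^2=q^{j_0}$ for some $j_0$. All other summands kill $[\mathbf 1]$, and therefore all eigenvalues of $x$ lie in $q^{\mathbb Z}$. We write $E_i,F_i$ for the eigenvalue $q^{-i}$, and $e_i,f_i$ for the induced operators.

Assume from now until Section 6 that $l$ is finite. The weight $\Lambda_{j_0}-\Lambda_0$ of $\mathbf 1$ has level zero. Thus $[\mathcal C]$ is a module over the loop algebra $L\mathfrak g=\mathfrak{sl}_l[s^{\pm1}]$, and we regard weights as weights of $\mathfrak{sl}_l$. The functor $E_i$ adds $\alpha_i$, where $\alpha_0=-(\alpha_1+\dots+\alpha_{l-1})$. The $e_i$ generate $\hat{\mathfrak n}=\mathfrak n_+\oplus s\,\mathfrak{sl}_l[s]$. The weight of a block component of $X^n$ determines its core.

The projective modules of the $H_n$ categorify the basic module [A]. In that module, the vectors of a given $\mathfrak{sl}_l$-weight are generated from the extremal one by $s\,\mathfrak h[s]\subset\hat{\mathfrak n}$ [Ka, §14.8]. By the Krull–Schmidt theorem,
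$$\text{every indecomposable polynomial object of }\mathcal T\text{ with core }\kappa\text{ is a summand of some }X^r\otimes X_\kappa.\tag{3}$$
Hence the composition factors of all the $X^n$ in $\mathcal C$ have only finitely many weights.

Let $\mathcal K$ be any nonempty set of simple objects that has finitely many weights and whose span is $\hat{\mathfrak n}$-stable. Choose $L\in\mathcal K$ whose weight $\mu$ has maximal norm. Let $\alpha$ be a root with $r=\langle\mu,\alpha^\vee\rangle\ge0$, and let $n\in\mathbb Z$. One of $e_\alpha s^n$ and $e_{-\alpha}s^{-n}$ lies in $\hat{\mathfrak n}$. Since
$$|\mu+\alpha|=|\mu-(r+1)\alpha|>|\mu|,$$
either $e_\alpha s^n$ or $(e_{-\alpha}s^{-n})^{r+1}$ kills $[L]$. By $\mathfrak{sl}_2$-theory the second alternative implies the first.

So $[L]$ is a highest weight vector for the loops in a Borel subalgebra. All weights of $U(L\mathfrak g)[L]$ are therefore bounded by the dominant conjugate $\lambda$ of $\mu$. Every simple object occurs in some tensor product of copies of $X$ and $X^*$ with $L$, so these are all the weights of $\mathcal C$. Moreover $(e_{-\alpha}s)^r[L]\ne0$. Repeating this step shows that the whole Weyl orbit of $\mu$ occurs in $\mathcal K$.

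We apply this first to the composition factors of the $X^n$, and then to those of the $X^n\otimes Y$. Write $\mathrm{pr}$ for the projection onto the weight $\lambda$.

**Theorem 1.2.** *A Hecke category has finitely many weights, and among them a highest one, $\lambda=\sum_{i=1}^{l-1}m_i\varpi_i\ne0$. For every $Y\ne0$ there is an $r$ with $\mathrm{pr}(X^r\otimes Y)\ne0$.*

We call $m=(m_i)$ the *type* of $\mathcal C$. It determines $t^2$, through the class of $\lambda$ modulo the root lattice. From now on $M=X_\kappa$, where $\kappa$ is the core of weight $\lambda$. By (3) and Theorem 1.2, $M\neq0$.

## 2. Frobenius Twists

The proper parabolic subalgebras of $H_l$ are semisimple. So are all blocks of $H_l$ except the principal one, which is the Brauer tree algebra of a line [Ge]. Its simple modules $D_1,\dots,D_{l-1}$ are Wenzl's modules [W] for the hooks $(l-i+1,1^{i-1})$, viewed as $(i,l)$-diagrams.

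We record the eigenvalues $q^{-i_1},q^{-i_2},\dots$ of $x_1,x_2,\dots$ as a *word* $i_1i_2\cdots$. The words of $D_i$ have multiplicity one. Each consists of $0$, then a shuffle of $(1,\dots,i-1)$ and $(l-1,\dots,i+1)$, and finally $i$.

Let $\pi_i$ be a primitive idempotent with $\pi_iD_i\ne0$. Since $l\ge3$, the ideal $\operatorname{rad}H_l$ is generated by finitely many *arrows* $a\in\pi_jH_l\pi_i$ with $|i-j|=1$.

Divide $lw$ strands into $w$ *segments* of length $l$, and put
$$K=H_l^{\otimes w},\qquad \bar K=\Bigl(\prod_i\operatorname{End}D_i\Bigr)^{\otimes w},\qquad \mathcal W_w=\bar K\rtimes S_w.$$
Let $N$ be a vector space or an object of a tensor category with an action of $K$. Let $\operatorname{soc}N$ be the largest subobject on which $K$ acts through $\bar K$, and let $N^\natural$ be its image in $N/(\operatorname{rad}K)N$.

If $N$ is induced from a proper parabolic subalgebra of one factor $H_l$, then $N^\natural=0$. Indeed, that subalgebra is semisimple, and a projective module in the principal block has its socle inside its radical. A relative trace factors through such an induced object. Hence a $K$-endomorphism that is a relative trace from a proper parabolic subalgebra of one factor acts as zero on $N^\natural$.

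By (1), this applies to $\sigma_r$ of the $x_j$ in one segment, for $0<r<l$. If these all vanish on an $l$-tuple of powers of $q$, then every power occurs exactly once.

Also by (1), the monodromy of a segment with one further strand is $1$ plus a relative trace. The monodromy of two segments is a product of conjugates of this element by braids in the second segment. Relative traces form an ideal in the centralizer of $H_l$, so this monodromy also acts trivially on $N^\natural$. Finally, $\natural$ is compatible with tensor products, since they are exact, and an object with trivial monodromy with $X$ is transparent.

**Theorem 2.1.**

1. *If $H_{lw}$ acts on $N$, the cabled braids act on $N^\natural$ through $S_w$ and make it a $\mathcal W_w$-module.*
2. *If $\hat H_{lw}$ acts with eigenvalues in $q^{\mathbb Z}$, then $\sigma_1,\dots,\sigma_{l-1}$ of each segment vanish on $N^\natural$. Only words in which every segment contains every letter once contribute to $N^\natural$.*
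3. *In a Hecke category write $(X^l)^\natural=\bigoplus_iD_i\otimes V_i$. Each $V_i$ is transparent, and the action of $S_w$ on $(X^{lw})^\natural$ comes from the braiding of the $V_i$.*

We call the $V_i$ the *Frobenius twists* of $X$, and we put $B=(X^l)^\natural$.

## 3. Two Families of Examples

**A.** For $1\le k\le l-1$ let $\mathcal R_k$ be the semisimplified category of tilting modules of quantum $GL(k)$ [An], [W]. Its simple objects are the dominant weights with $\mu_1-\mu_k\le l-k$, and tensoring with $X$ adds a box. The numbers $\mu_j-j$ are distinct modulo $l$. Hence no word of $X^n$ has two equal adjacent letters.

The only hook of size $l$ allowed here is $(l-k+1,1^{k-1})$, and it labels an invertible object $V$. Thus $V_k=V$, and the other Frobenius twists vanish. The twist of $V$ is
$$v^{(\mu,\mu+2\rho)}=(-1)^{l-1}v^{kl},$$
and its dimension is
$$\prod_{j=1}^{k-1}\frac{v^{l-j}-v^{j-l}}{v^j-v^{-j}}=(-v^l)^{k-1}.$$
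The self-braiding of an invertible object is the quotient of these two numbers. So
$$c_{V,V}=\varepsilon_k:=(-1)^{l-k}v^l\in\{\pm1\}.\tag{4}$$
These signs alternate with $k$. We also write $\pm1$ for the trivial and sign characters of a symmetric group.

**B.** Given $0\ne m\in\mathbb N^{l-1}$, let $\mathcal B$ be the Deligne product of $m_k$ copies of $\mathcal R_k$ for all $k$. Let $X=\bigoplus X_a$ be the sum of the generators of the factors. Define $R$ on $X_a\otimes X_b$ as the braiding if $a=b$, the flip if $a<b$, and the flip plus $z$ if $a>b$. This is the Hecke sum of [Gu] and [MM]; compare the use of Levi subalgebras in [CEO].

These formulas describe the action of the $T_i$ on induced modules. So $R$ satisfies the braid and Hecke relations, and
$$X^n=\bigoplus_{|\nu|=n}H_n\otimes_{H_\nu}\bigotimes_aX_a^{\nu_a}.\tag{5}$$
The mates of $R$ and $R^{-1}$ are triangular with invertible diagonal entries. We obtain a monoidal functor $\Phi:\mathcal T\to\mathcal B$, which in general is not braided.

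To make a BTC from it we use the following construction ([Ad], [BHP, §1]). For composable morphisms put $h(f,g)=\operatorname{im}(\ker g\to\operatorname{coker}f)$. Let $\mathcal U(\Phi)$ be the free abelian category on $\mathcal T$, divided by the kernel of the exact extension of $\Phi$. It has these properties.

- It is rigid monoidal, and the extension of $\Phi$ to it is exact, faithful and monoidal.
- Every object is $h(f,g)$, and every subobject of an object of $\mathcal T$ is $f(\ker g)$, for suitable $f,g$ in $\mathcal T$.
- Natural transformations extend uniquely, so the braiding of $\mathcal T$ extends to it.
- A braided functor $\Phi'$ from $\mathcal T$ to a BTC extends to an exact braided functor on $\mathcal U(\Phi)$ provided that $h(\Phi f,\Phi g)=0$ implies $h(\Phi'f,\Phi'g)=0$.

For the Hecke sum we obtain a $\mathbb Z$-graded Hecke category $\mathcal U_m=\mathcal U(\Phi)$.

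To find its Frobenius twists, restrict (5) to $K$ with $n=lw$ and use Mackey's formula. The only double cosets that contribute to $\natural$ are those for which every $\nu_a$ is divisible by $l$ and whole segments are permuted. Hence in $\mathcal B$
$$V_i^{\otimes w}=\bigoplus_{w_1+\dots+w_{m_i}=w}\operatorname{Ind}_{S_{w_1}\times\dots\times S_{w_{m_i}}}^{S_w}(\varepsilon_i)\otimes(\text{an invertible object}).\tag{6}$$
These are the representations of $S_w$ on the tensor powers of an $m_i$-dimensional space of parity $\varepsilon_i$.

The positive dimension function of $\mathcal B$ pulls back to one on $\mathcal U_m$. We call it $d$. It satisfies
$$d(X)=\sum_km_k\frac{\sin(\pi k/l)}{\sin(\pi/l)}.\tag{7}$$

## 4. The Highest Weight and the Müger Centre

Call a word *admissible* if $\alpha_{i_1}+\dots+\alpha_{i_r}\le0$ for every $r$. Only such words can act nontrivially on $\mathcal C_\lambda$. Let $\mathcal A_w$ be the category of finite-dimensional $\hat H_{lw}$-modules whose words are admissible and contain every letter $w$ times. These are the imaginary semicuspidal modules of [KM].

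Put $\hat K=\hat H_l^{\otimes w}$, which maps onto $K$ and hence onto $\bar K$. Let $p$ project onto the words in which every segment contains every letter once. It commutes with $\hat K$, and $N^\natural=(pN)^\natural$. So if $K$ acts on $pN$ through $\bar K$, then $pN=N^\natural$ is a $\mathcal W_w$-module, on which a cabled braid $b$ acts as $pbp$.

*The simple objects of $\mathcal A_w$.* The characters of simple affine Hecke modules are linearly independent linear forms on $U(\hat{\mathfrak n})$ [A], [Gr]. Those from $\mathcal A_w$ vanish on the left ideal generated by $\mathfrak n_+[s]$. By the PBW theorem they are determined by their values on the part of $U(s\,\mathfrak h[s])$ of degree $w$. So the number of simple objects is at most the number of $(l-1)$-tuples of partitions of total size $w$. This is also the number of simple $\mathcal W_w$-modules.

Let $D=D_{i_1}\otimes\dots\otimes D_{i_w}$ and $N=\hat H_{lw}\otimes_{\hat K}D$. The words of $N$ are shuffles of words of the factors, so $N\in\mathcal A_w$. An initial part of weight zero of such a shuffle uses each factor entirely or not at all. Thus $\dim pN=w!\dim D$.

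On the other hand $N=H_{lw}\otimes_KD$. The permutations $\tau$ of the segments give a semisimple $K$-summand $\bigoplus_\tau T_\tau\otimes D$ of this same dimension. Therefore
$$pN=N^\natural=\mathcal W_w\otimes_{\bar K}D.$$

Let $y_j$ be the product of the $x$'s in the $j$-th segment. For $\tau=(j,j+1)$ we have $T_\tau y_jT_\tau=y_{j+1}$, so $S_w$ permutes the $y_j$ by conjugation on $N^\natural$. Each $y_j$ is $(-1)^{l-1}$ on $D$, and hence on all of $pN$. By Theorem 2.1(2), every $x$ then satisfies $x^l=1$ on $pN$. The first $x$ in each segment is unipotent, so it equals $1$. Thus $\hat K$ acts on $pN$ through $\bar K$.

For two such induced modules, Frobenius reciprocity now gives
$$\operatorname{Hom}(N,N')=\operatorname{Hom}_{\bar K}(D,pN')=\operatorname{Hom}_{\mathcal W_w}(pN,pN').$$
Hence every simple $\mathcal W_w$-module is $pN_1$ for a summand $N_1$ of some $N$. Exactly one composition factor of $N_1$ is not killed by $p$. By the bound above, these factors exhaust the simple objects of $\mathcal A_w$. So $p$ kills no simple object, each $N_1$ is simple, and each $N$ is semisimple.

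Next consider the word
$$g_i^w=0^w\,1^w\cdots(i-1)^w\,(l-1)^w\cdots(i+1)^w\,i^w.$$
Since it ends in $i^w$, it occurs in $N$ only if $D=D_i^{\otimes w}$. In that case its multiplicity is $(w!)^l$. Its multiplicity in any module is divisible by $(w!)^l$, because the simple $\hat H_w$-module with $w$ equal eigenvalues has dimension $w!$ (Kato's theorem; see [Gr]). So it lies in a single simple summand $L$, which occurs only once in $N$. Thus $pL=D_i^{\otimes w}\otimes\chi$ with $\chi=\pm1$.

To determine $\chi$, take the module $\operatorname{Hom}(V^{\otimes w},X^{lw})$ in $\mathcal R_i$. Its subspace $\operatorname{Hom}(V,X^l)^{\otimes w}$ generates a quotient of $N$. By (4), the $p$-part of this quotient is $D_i^{\otimes w}\otimes\varepsilon_i$. It has no word with equal adjacent letters, so $\chi=-\varepsilon_i$ for $w\ge2$.

Finally, if $\hat K$ acts through $\bar K$ on the $p$-part of a module in $\mathcal A_w$, that module is a quotient of the one induced from its $p$-part.

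**Theorem 4.1.**

1. *The map $L\mapsto pL$ is a bijection from simple objects of $\mathcal A_w$ to simple $\mathcal W_w$-modules.*
2. *An object $N$ of $\mathcal A_w$ is semisimple if $\hat K$ acts on $pN$ through $\bar K$.*
3. *The word $g_i^w$ occurs in exactly one simple object, the one with $pL=D_i^{\otimes w}\otimes(-\varepsilon_i)$.*

Now let $\mathcal C$ be a Hecke category of type $m$. For $Z\in\mathcal C$ let $\langle Z\rangle$ be the exact endofunctor $\mathrm{pr}(Z\otimes-)$ of $\mathcal C_\lambda$, and put $W=\langle X^l\rangle$. We shall show that $W=B\otimes-$.

Fix $0\ne Y\in\mathcal C_\lambda$, and let $A_w$ be the image of $\hat H_{lw}$ in the endomorphisms of $\langle X^{lw}\rangle Y$. Its modules lie in $\mathcal A_w$, and $p$ projects onto $W^wY$.

*The radical acts nilpotently.* Let $L$ be a simple $A_w$-module with $pL=D_i^{\otimes w}\otimes S^\mu$, and put $r=m_i+1$. Suppose that $S^\mu$ contains the character $-\varepsilon_i$ of $S_r$. By Theorem 4.1(3), the $\hat H_{lr}$-submodule generated by this character contains the word $g_i^r$. The functor of that word passes through the weight $\lambda-r\alpha_i$. But this is conjugate to $\lambda+\alpha_i$ and does not occur.

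Hence $\mu$ has at most $m_i$ rows if $\varepsilon_i=1$, and at most $m_i$ columns if $\varepsilon_i=-1$. Call such diagrams *allowed for $i$*.

Let $a\in\pi_jH_l\pi_i$ be an arrow and let $w>m_im_j$. Since $\varepsilon_j=-\varepsilon_i$, no diagram of size $w$ is allowed for both $i$ and $j$. Lift the central idempotent of $\mathbb CS_w$ belonging to the diagrams allowed for $i$ to a linear combination $b$ of cabled braids. For every simple $A_w$-module $L$, the element $pbp$ is the identity on $\pi_i^{\otimes w}pL$ and zero on $\pi_j^{\otimes w}pL$. So it is invertible on $\pi_i^{\otimes w}W^wY$ and nilpotent on $\pi_j^{\otimes w}W^wY$. It commutes with $a^{\otimes w}$. Therefore $a^{\otimes w}$ vanishes on $W^wY$.

A sufficiently long tensor product of arrows contains one arrow as often as we please. The elements $pT_\tau p$ permute the factors, and they are invertible in $pA_wp$ since they are invertible on every $pL$. So we can move the repeated arrow into the first positions. It follows that $(\operatorname{rad}H_l)^{\otimes w}$ kills $W^wY$ for some $w$ independent of $Y$. With $J=(\operatorname{rad}H_l)X^l$, this says that $\langle J\rangle^w=0$.

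*The radical acts as zero.* Let $N_0$ be the principal block part of $X^l$, so that $W=\langle N_0\rangle$. Put
$$Z=(J\cap\operatorname{soc}N_0)\oplus(N_0/\operatorname{soc}N_0).$$
This embeds in a sum of copies of $J$, so $\langle Z\rangle$ is nilpotent. On $[\mathcal C_\lambda]$ we have
$$\langle Z\rangle=\langle X^l\rangle-\langle B\rangle,\qquad\langle Z^*\rangle=\langle (X^*)^l\rangle-\langle B^*\rangle.$$
The first terms commute with each other, because elements of $U(L\mathfrak g)$ of weight zero act on the highest weight space through the commutative algebra $U(\mathfrak h[s^{\pm1}])$. The second terms commute with all four, because $B$ is transparent.

Hence $\langle Z^*\rangle\langle Z\rangle$ is nilpotent on $[\mathcal C_\lambda]$. Being exact, it is nilpotent as a functor. By adjunction, $\langle Z\rangle$ is a retract of $\langle Z\rangle(\langle Z^*\rangle\langle Z\rangle)^n$ for every $n$. So $\langle Z\rangle=0$, and
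$$W^wY=B^{\otimes w}\otimes Y\tag{8}$$
compatibly with $\mathcal W_w$.

On $WY$, the product $x_1\cdots x_l$ is the full twist of $X^l$ times the trivial monodromy of $B$ with $Y$. It therefore equals $(-1)^{l-1}$, and $x_1=1$ as before. By Theorem 4.1(2), $A_w$ is semisimple. Its simple modules correspond to the simple $\mathcal W_w$-modules that occur in $B^{\otimes w}$.

*The ranks.* Let $\Theta_i$ be the functor of the word $g_i^{m_i}$. On vectors $y$ of weight $\lambda$,
$$\Theta_iy\ \text{ is a nonzero multiple of }\ e_i^{m_i}(f_is)^{m_i}y.\tag{9}$$
Indeed, if $ay=0$ and $b'=[a,b]$ commutes with $a$ and $b$, then $a^nb^ny=n!\,b'^ny$. Start with $b=e_0$ and take $a=e_1,\dots,e_{i-1},e_{l-1},\dots,e_{i+1}$ in turn. The last $b'$ is a nonzero multiple of $f_is$, which gives (9).

By $\mathfrak{sl}_2$-theory the operator in (9) is injective. So $g_i^{m_i}$ occurs in a module of $A_{m_i}$. By Theorem 4.1(3) and (8), the character $-\varepsilon_i$ occurs in $V_i^{\otimes m_i}$. We saw above that it does not occur in $V_i^{\otimes(m_i+1)}$.

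Let $\mathcal E$ be the symmetric category generated by the $V_i$. By [D] it has a super fibre functor, unique up to isomorphism. This must send $V_i$ to a space of dimension $m_i$ and pure parity $\varepsilon_i$. Put
$$G_m=\prod_iGL(m_i),\qquad\zeta=(\varepsilon_1,\dots,\varepsilon_{l-1})\in G_m.$$
Then $\mathcal E=\operatorname{Rep}(\Gamma,\zeta)$ for a closed subgroup $\Gamma\subset G_m$ containing $\zeta$, determined up to conjugacy. Here $\operatorname{Rep}(\Gamma,\zeta)$ is $\operatorname{Rep}\Gamma$ with the parity given by $\zeta$. It follows that the quotient $A_w$ of $\hat H_{lw}$ depends only on $m$. By (6), $\mathcal U_m$ has type $m$.

*Reduction to polynomial objects.* Let $\Phi,\Phi'$ be the skein functors of two Hecke categories of type $m$, possibly equal. Put $\bar{\mathcal T}=\mathcal T/(\ker\Phi\cap\ker\Phi')$, and let $\mathcal S\subset\bar{\mathcal T}$ consist of the polynomial objects of weight $\lambda$.

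By (3), $\mathcal S$ is additively generated by the summands of the objects $\langle X^{lw}\rangle M$. By (2), their endomorphism algebras are the $A_w$. So $\mathcal S$ is semisimple, and both functors are faithful on it. By Theorem 4.1(1), the summands of the $W^wM$ already generate $\mathcal S$, and $\operatorname{End}_{\mathcal S}(W^wM)$ is the image of $\mathcal W_w$.

Put $M'=\Theta_1\cdots\Theta_{l-1}M\neq0$. We compute in the split Grothendieck group of $\bar{\mathcal T}$, which has highest weight $\lambda$. The $\Theta_i$ commute on that weight space. By (9), for each $i\ne0$ we can write $[M']=e_i^{m_i}y_i$, where $y_i$ is a combination of polynomial classes of weight $\lambda-m_i\alpha_i$.

Since $f_iy_i=0$, the class $f_i[M']$ is a multiple of $e_i^{m_i-1}y_i$, or zero if $m_i=0$. Also $f_0[M']=0$. By the Krull–Schmidt theorem, $X^*\otimes M'$ is polynomial. So for any $Z\in\bar{\mathcal T}$ the object $Z\otimes M'^{\otimes n}$ is polynomial for large $n$. Taking $P=\mathrm{pr}(X^r\otimes M'^{\otimes n})$ for a suitable $r$, we find that
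$$\text{for every }Z\in\bar{\mathcal T}\text{ there is a nonzero }P\in\mathcal S\text{ with }Z\otimes P\text{ polynomial.}\tag{10}$$

By (8) and Theorem 1.1, the subcategory $\mathcal E\otimes M$ of $\mathcal C_\lambda$ contains $\Phi(\mathcal S)$ and is closed under subquotients. Any $Y\in\mathcal C_\lambda$ is a subquotient of $Z\otimes M$ for some $Z\in\mathcal T$. Choose $P$ as in (10), and write $\Phi P=V\otimes M$ with $0\neq V\in\mathcal E$. Then $V\otimes Y$ is a subquotient of $\mathrm{pr}(Z\otimes P)$, so it lies in $\mathcal E\otimes M$. So does $Y$, being a quotient of $V^*\otimes V\otimes Y$.

If $V'$ is any transparent object, then $V'\otimes M\in\mathcal C_\lambda=\mathcal E\otimes M$. Theorem 1.1 gives $V'\in\mathcal E$.

**Theorem 4.2.** *In a Hecke category of type $m$, the Frobenius twist $V_i$ has rank $m_i$ and parity $\varepsilon_i$. The twists generate the Müger centre, so that $Z(\mathcal C)=\operatorname{Rep}(\Gamma,\zeta)$ with $\zeta\in\Gamma\subset G_m$. The functor $-\otimes M$ is an equivalence $Z(\mathcal C)\to\mathcal C_\lambda$.*

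## 5. Universal Categories and Base Change

Keep $\Phi,\Phi'$ as above. Let $f,g$ be composable morphisms in $\mathcal T$, and choose $P$ by (10) for the sum of the objects involved. By Theorem 1.2, $h(\Phi f,\Phi g)$ vanishes exactly when all the objects
$$\mathrm{pr}\bigl(X^r\otimes h(\Phi f,\Phi g)\otimes\Phi P\bigr)$$
vanish. These can be computed in the semisimple category $\mathcal S$, where both functors are faithful. So the condition is the same for $\Phi$ and $\Phi'$. Hence every Hecke category of type $m$ receives an exact braided functor from $\mathcal U_m$.

We next show that the group $\Gamma$ of $\mathcal U_m$ is all of $G=G_m$. It contains the scalars $\mathbb C^\times$, because $\mathcal U_m$ is graded. By Chevalley's theorem it is the stabilizer of a line in a $G$-module. After twisting by determinants we can take this module polynomial and homogeneous. So it suffices to show that every subobject $Y\subset(B^{\otimes w})^{\oplus n}$ is $G$-stable.

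The preimage of $Y$ in $(\operatorname{soc}X^{lw})^{\oplus n}$ has the form $f(\ker g)$ with $f,g$ in $\mathcal T$. Choose $P$ by (10) for the objects involved. We may take $P$ to be a summand of some $W^{w'}M$, so that $P=V\otimes M$ for a nonzero $G$-submodule $V\subset B^{\otimes w'}$.

Apply $\mathrm{pr}(-\otimes P)$ to the preimage, and then apply $p$. The result is
$$Y\otimes V\otimes M\subset(W^{w+w'}M)^{\oplus n},$$
and it is computed in $\mathcal S$. So $Y\otimes V$ is the image of a matrix over $\mathcal W_{w+w'}$. Such a matrix commutes with $G$. Thus $Y\otimes V$ is $G$-stable, and so is $Y$.

**Theorem 5.1.** *The Müger centre of $\mathcal U_m$ is $\operatorname{Rep}(G_m,\zeta)$. For every Hecke category $\mathcal C$ of type $m$ there is an exact braided functor $\Psi:\mathcal U_m\to\mathcal C$ preserving the generator.*

*Finiteness over the centre.* The highest weight subcategory of $\mathcal U_m$ is now known to be semisimple, so $M$ is projective. Tensoring with $M$ therefore splits exact sequences. Hence there are enough projectives, and each is a summand of some $Z\otimes M$ with $Z\in\mathcal T$.

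In the split Grothendieck group of projectives, $[M]$ generates a quotient of the global Weyl module of weight $\lambda$. That module is finitely generated as a right module over $U(\mathfrak h[s^{\pm1}])$ [CFK]. So there is a single $Q\in\mathcal T$ such that every indecomposable projective is a summand of some $Q\otimes V\otimes M$ with $V\in\operatorname{Rep}G$.

The exact functor $\Pi=\mathrm{pr}(Q^*\otimes-)$ thus kills no nonzero object. The counit $Q\otimes\Pi Y\to Y$ is then surjective, because $\Pi$ kills its cokernel. Write $\dim\Pi Y=\dim V$ when $\Pi Y=V\otimes M$.

Let $d'$ be a positive dimension function on $\mathcal U_m$ that equals the ordinary dimension on $\operatorname{Rep}G$. By (6), $d$ is one. The object $\Pi Y$ is a summand of $Q^*\otimes Y$, and $Y$ is a quotient of $Q\otimes\Pi Y$. So $d'(Y)$ and $\dim\Pi Y$ agree up to bounded factors. Taking $Y=X^n$ gives
$$d'(X)=\lim_n(\dim\Pi X^n)^{1/n}=d(X).\tag{11}$$

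*Base change.* Let $\Gamma\subset G$ be a closed subgroup containing $\zeta$. The functions on $G$ form a transparent commutative algebra
$$O=\bigoplus_{V\in\operatorname{Irr}G}V^*\boxtimes V|_\Gamma$$
in the ind-completion of $\mathcal U_m\boxtimes\operatorname{Rep}(\Gamma,\zeta)$. Its modules form a braided monoidal category and decompose by weight. Those of weight $\lambda$ are the $G\times\Gamma$-equivariant quasicoherent sheaves on $G$. They are therefore the modules $O\otimes(M\boxtimes V)$, with $V$ a representation of $\Gamma$.

Let $\mathcal U_m(\Gamma)$ consist of the $O$-modules $N$ for which $\Pi N$ is a finite-dimensional representation of $\Gamma$. Since $\Pi$ is exact and faithful, they have finite length and finite-dimensional morphism spaces. They include the free modules $O\otimes Y$. By the surjectivity of the counit, they are exactly the cokernels of morphisms between such free modules.

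To see that $\otimes_O$ is exact, forget the action of $\Gamma$. This replaces $\operatorname{Rep}(\Gamma,\zeta)$ by super vector spaces, and the modules still have finite length. Now $G$ acts on $O$ by translations. By descent [AG], the $G$-stable submodules of $O\otimes L$ are the $O\otimes L'$ with $L'\subset L$. The socle is $G$-stable, so $O\otimes L$ is semisimple for simple $L$. Every simple module is thus a summand of a free module, hence flat. Flatness passes to extensions, so all modules of finite length are flat.

Since $\otimes_O$ is exact, cokernels of morphisms between dualizable objects are dualizable. So $\mathcal U_m(\Gamma)$ is a BTC. It is generated by $O\otimes X$, since every representation of $\Gamma$ is a subquotient of one of $G$. It has moderate growth by (11). Its Frobenius twists are the standard representations restricted to $\Gamma$, so its invariants are $(m,\Gamma)$.

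Conversely, let $\mathcal C$ have invariants $(m,\Gamma)$. On Müger centres $\Psi$ is restriction to $\Gamma$. Together with the inclusion of $Z(\mathcal C)$, it sends $O$ to an algebra augmented by the evaluations $V^*\otimes V\to\mathbf 1$. Extension of scalars along this augmentation is a right exact braided functor
$$\Xi:\mathcal U_m(\Gamma)\to\mathcal C.$$
It commutes with the functors $\mathrm{pr}(X^r\otimes-)$, and it is an equivalence in weight $\lambda$ by Theorem 4.2. By Theorem 1.2 it is exact.

By adjunction, $\Xi$ is bijective on morphisms out of the objects $(X^*)^r\otimes Y$ with $Y$ of weight $\lambda$. By Theorem 1.2 again, every object of either category has a presentation by sums of these. So $\Xi$ is an equivalence.

If $\Gamma$ is finite, the sum of the objects $Q\otimes V\otimes M$ over the simple $V$ is a projective generator, so $\mathcal C$ is finite. Conversely, a finite BTC has a finite Müger centre.

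If $L$ is simple and $n$ is maximal with $E_i^nL\ne0$, then $\operatorname{End}(E_iL)\cong\mathbb C[u]/(u^n)$ [CR, Proposition 5.20]. So semisimplicity forces $E_i^2=0$ for all $i$. Then every weight pairs with every coroot to $0$ or $\pm1$, and $\sum m_i=1$. Conversely, if $\lambda=\varpi_k$, then $\mathbf 1$ has weight $\lambda$ and $\Gamma\subset\mathbb C^\times$ is reductive. So $\mathbf 1$ is projective and $\mathcal C$ is semisimple.

**Theorem 5.2.** *Let $q$ have finite order $l\ge3$. The categories $\mathcal U_m(\Gamma)$ represent every equivalence class of Hecke categories exactly once, as $m$ runs over $\mathbb N^{l-1}\setminus\{0\}$ and $\Gamma$ runs over the conjugacy classes of closed subgroups of $G_m$ containing $\zeta$. The category $\mathcal U_m(\Gamma)$ is finite if and only if $\Gamma$ is finite. It is semisimple if and only if $\sum m_i=1$.*

## 6. Generic Parameters, Orbit Categories and the Classification

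*Infinite order.* Let $l=\infty$. By Theorem 1.1 every $X_\mu$ is simple or zero, and different partitions have different weights. For $j\ne j_0$, the operators $f_j$ and $[e_j,f_j]$ act on $[\mathbf 1]$ as they do on the vacuum of Fock space. So $f_j[X_\mu]$ is obtained by removing a box of residue $j$ from $\mu$.

By moderate growth some $X_\mu$ vanishes. A minimal such $\mu$ can have no removable box of residue other than $j_0$. It is therefore a rectangle with $a+1$ rows and $b+1$ columns, where $a-b=j_0$. These rectangles are nested, so $\mu$ is unique, and $X_\nu=0$ exactly when $\nu\supset\mu$.

Take two Hecke categories with the same $(a,b)$, and form $\bar{\mathcal T}$ as before. Its polynomial objects form a semisimple category, on which both functors are faithful. Let $\nu$ be the rectangle without its corner. Then $[X_\nu]$ has weight zero for the $\mathfrak{sl}_2$ at $j_0$ and is killed by $e_{j_0}$. So it is killed by $f_{j_0}$, and $X^*\otimes X_\nu$ is polynomial. Every object thus becomes polynomial after tensoring with a power $P$ of $X_\nu$. As in Section 5, both categories receive exact braided functors $\Psi$ from the same category $\mathcal U(\Phi)$.

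Let $Y'\subset\Psi Y$, and choose $P$ so that $Y\otimes P$ is polynomial. Then $Y'\otimes P$ comes from a subobject of $Y\otimes P$. Since $Y'$ is the image of $Y'\otimes P\otimes P^*\to\Psi Y$, it comes from a subobject of $Y$. Applying this to graphs and to subquotients shows that $\Psi$ is an equivalence.

For existence, take the Hecke sum of $a$ lines with braiding $v$ and $b$ lines with braiding $-v^{-1}$. By (5) and Pieri's rule it has invariants $(a,b)$. So does the vector representation of quantum $GL(a|b)$, whose tensor powers are the same induced modules.

**Theorem 6.1.** *If $q$ is not a root of unity, the Hecke categories are exactly the categories $\mathcal U_{a|b}$ generated by the vector representation of quantum $GL(a|b)$, with $(a,b)\ne(0,0)$.*

*Twists and orbit categories.* For a $\mathbb Z$-graded BTC $\mathcal U$, let $\mathcal U^\gamma$ be obtained by multiplying the braiding in degrees $n,n'$ by $\gamma^{nn'}$. Let $L\in\mathcal U^\gamma$ be invertible, transparent and of positive degree, with $c_{L,L}=1$. The *orbit category* $\mathcal U^\gamma/L$ of [K] consists of the finitely generated modules over $\bigoplus_{n\in\mathbb Z}L^{\otimes n}$. Each graded component of $\mathcal U^\gamma$ maps by an equivalence onto a component of it.

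The category $\mathcal U_m(\Gamma)$ is graded, with $X$ in degree one, exactly when $\Gamma$ contains the scalars. Indeed, a grading gives the scalars in $\Gamma$, and the scalars give a grading in which $O$ has degree zero.

Its invertible objects are easily listed. Put $N=\sum km_k$ and $a_n=\sum_{\tau\in S_n}(-v)^{-\ell(\tau)}T_\tau$. By (5), $a_{N+1}$ acts as zero and the image $\Delta$ of $a_N$ is invertible. By (1),
$$a_Nx_{N+1}=qa_N-zv\,a_{N+1},$$
so $\Delta$ has monodromy $q$ with $X$. Every invertible object has scalar monodromy in $q^{\mathbb Z}$ with $X$. It is therefore a power of $\Delta$ times a character of $\Gamma$.

Now let $\mathcal C$ be a BTC of moderate growth generated by $X$, with $X\otimes X=A\oplus B$ for inequivalent simple objects and with nonscalar monodromy. Write the eigenvalues of the braiding as $\gamma v$ and $-\gamma v^{-1}$. Let $\mathcal C_n$ consist of the subquotients of sums of products of $X$ and $X^*$ of total degree $n$.

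The integers $n$ with $\mathbf 1\in\mathcal C_n$ form a subgroup $n_0\mathbb Z$, and $\mathcal C_{n+n_0}=\mathcal C_n$. If $\mathcal C_n$ and $\mathcal C_{n'}$ share an object $Y\ne0$, then $Y\otimes Y^*$ shows that $n-n'\in n_0\mathbb Z$. Hence $\mathcal C=\bigoplus_{n\in\mathbb Z/n_0}\mathcal C_n$.

The external sum $\bigoplus_{n\in\mathbb Z}\mathcal C_n$ is $\mathcal U^\gamma$ for a graded Hecke category $\mathcal U$. If $n_0=0$ it equals $\mathcal C$. Otherwise $\mathcal C=\mathcal U^\gamma/L$, where $L$ is the copy of $\mathbf 1$ in degree $n_0$. Conversely, in any such category the two eigenspaces in $X\otimes X$ are simple or zero by Theorem 1.1. They are inequivalent because their weights in $\mathcal U$ differ.

Suppose that $\mathcal C$ is finite. Then $n_0>0$. The case $l=\infty$ is excluded, since there $a+b\ge2$ and the number of simple objects in degree $n$ is unbounded. The subcategory $\operatorname{Rep}(\Gamma/\mathbb C^\times)$ must be finite as well. Conversely, if $\Gamma/\mathbb C^\times$ is finite, each degree has a projective generator made from the objects $Q\otimes V\otimes M$.

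In the finite case the Frobenius–Perron dimension pulls back to $\mathcal U_m$. It equals the ordinary dimension on $V\otimes V^*$ for every simple $V\in\operatorname{Rep}G_m$, and hence on $V$. So (11) and (7) compute its value on $X$.

**Theorem 6.2.** *Let $\mathcal C$ be a BTC of moderate growth generated by $X$. Suppose that $X\otimes X$ is a sum of two inequivalent simple objects and that $c_{X,X}^2$ is not scalar. Write the eigenvalues of $c_{X,X}$ as $\gamma v$ and $-\gamma v^{-1}$, and let $l$ be the order of $v^2$. Then $\mathcal C$ is equivalent, with its generator, to $\mathcal U^\gamma$ or to an orbit category $\mathcal U^\gamma/L$, where*

1. *$\mathcal U=\mathcal U_m(\Gamma)$, for a closed subgroup $\Gamma\subset G_m$ containing $\zeta$ and the scalars, if $l$ is finite;*
2. *$\mathcal U=\mathcal U_{a|b}$, if $l$ is infinite.*

*Every category in this list in which $c_{X,X}$ is not scalar satisfies the hypotheses. Such a category is finite exactly when it is an orbit category in case 1 with $\Gamma/\mathbb C^\times$ finite. In that case*
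$$\operatorname{FPdim}X=\sum_{k=1}^{l-1}m_k\frac{\sin(\pi k/l)}{\sin(\pi/l)}.$$

For finite $l$ the semisimple members of the list are the $\mathcal R_k^\gamma$ and their orbit categories. Thus Kerler's condition of local isomorphism holds for every $k$, and it does not require a $*$-structure.

The types with only $m_1$ and $m_{l-1}$ nonzero are those of quantum $GL(m_1|m_{l-1})$ at a root of unity. Other types can give non-semisimple categories with irrational dimensions. For example, $l=5$ and $m=(1,1,0,0)$ give finite categories with $\operatorname{FPdim}X=(3+\sqrt5)/2$. These are not representation categories of quasi-Hopf algebras.

## References

[A] Ariki, S.: On the decomposition numbers of the Hecke algebra of $G(m,1,n)$. J. Math. Kyoto Univ. **36** (1996).

[Ad] Adelman, M.: Abelian categories over additive ones. J. Pure Appl. Algebra **3** (1973).

[AG] Arkhipov, S., Gaitsgory, D.: Another realization of the category of modules over the small quantum group. Adv. Math. **173** (2003).

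[An] Andersen, H. H.: Tensor products of quantized tilting modules. Commun. Math. Phys. **149** (1992).

[B] Brundan, J.: Representations of the oriented skein category. arXiv:1712.08953.

[BHP] Barbieri-Viale, L., Huber, A., Prest, M.: Tensor structure for Nori motives. Pacific J. Math. **306** (2020).

[BSW] Brundan, J., Savage, A., Webster, B.: Heisenberg and Kac–Moody categorification. Selecta Math. **26** (2020).

[C] Coulembier, K.: Homological kernel of monoidal functors. Selecta Math. **29** (2023).

[CEO] Coulembier, K., Etingof, P., Ostrik, V.: Tensor ideals of abelian type and quantum groups. arXiv:2511.08859.

[CFK] Chari, V., Fourier, G., Khandai, T.: A categorical approach to Weyl modules. Transform. Groups **15** (2010).

[CR] Chuang, J., Rouquier, R.: Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification. Ann. of Math. **167** (2008).

[D] Deligne, P.: Catégories tensorielles. Mosc. Math. J. **2** (2002).

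[EGNO] Etingof, P., Gelaki, S., Nikshych, D., Ostrik, V.: Tensor Categories. Amer. Math. Soc., 2015.

[EK] Evseev, A., Kleshchev, A.: Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur–Weyl duality. Ann. of Math. **188** (2018).

[FG] Francis, A., Graham, J.: Centres of Hecke algebras: the Dipper–James conjecture. J. Algebra **306** (2006).

[FK] Fröhlich, J., Kerler, T.: Quantum Groups, Quantum Categories and Quantum Field Theory. Lect. Notes in Math. **1542**. Springer, 1993.

[Ge] Geck, M.: Brauer trees of Hecke algebras. Comm. Algebra **20** (1992).

[Gr] Grojnowski, I.: Affine $\mathfrak{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras. arXiv:math/9907129.

[Gu] Gurevich, D.: Algebraic aspects of the quantum Yang–Baxter equation. Leningrad Math. J. **2** (1991).

[K] Kerler, T.: On braided tensorcategories. arXiv:hep-th/9402018.

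[Ka] Kac, V.: Infinite Dimensional Lie Algebras, 3rd ed. Cambridge Univ. Press, 1990.

[KM] Kleshchev, A., Muth, R.: Imaginary Schur–Weyl duality, arXiv:1312.6104; Affine zigzag algebras and imaginary strata for KLR algebras, arXiv:1511.05905.

[KW] Kazhdan, D., Wenzl, H.: Reconstructing monoidal categories. Adv. Soviet Math. **16** (1993).

[MM] Majid, S., Markl, M.: Glueing operation for $R$-matrices, quantum groups and link-invariants of Hecke type. Math. Proc. Cambridge Philos. Soc. **119** (1996).

[MPS] Morrison, S., Peters, E., Snyder, N.: Knot polynomial identities and quantum group coincidences. Quantum Topol. **2** (2011).

[N] Negron, C.: Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1. arXiv:2311.13797.

[O] Ostrik, V.: On symmetric fusion categories in positive characteristic. Selecta Math. **26** (2020).

[OU] Ostrik, V., Utiralova, A.: A non-semisimple Witt class. arXiv:2602.10519.

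[P] Phùng Hô Hai: On the representation categories of matrix quantum groups of type $A$. arXiv:math/0502399.

[S] Skryabin, S.: On the graded algebras associated with Hecke symmetries, II. The Hilbert series. arXiv:1903.09128.

[W] Wenzl, H.: Hecke algebras of type $A_n$ and subfactors. Invent. Math. **92** (1988).
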